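\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Stretch Factor of Plane Graphs with the Diamond Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The diamond property, introduced by Das and Joseph in 1989, is the standard
tool for showing that a plane graph is a spanner. How good a spanner it
guarantees has remained unknown. For graphs with the $\alpha$-diamond and
$\kappa$-good polygon properties, the best upper bound on the stretch factor has
been $O(\kappa/\alpha^4)$. We show that the worst case stretch factor is
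$\Theta(\kappa/\alpha)$, and that it is at most $15/\sin\alpha$ for
triangulations when $\alpha\le\pi/4$. This lowers the bound for the greedy
triangulation from about $11739$ to $30$, and the bound for the minimum weight
triangulation from about $3591$ to $24$.

The proof carries the continuous sweep and amortization that were developed for
Hexagon-Delaunay triangulations~\cite{DPT} over to triangulations that are not
defined by an empty shape.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We study the worst case stretch factor of plane graphs in which every edge has
some empty space on one of its two sides.

Let $G$ be a plane straight-line graph on a set $P$ of points. Its
\emph{stretch factor} is the largest ratio between the distance of two points
in $G$ and their Euclidean distance. The graph has the
\emph{$\alpha$-diamond property} if, for every edge, at least one of the two
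isosceles triangles with that edge as base and with base angle $\alpha$ is
empty. It has the \emph{$\kappa$-good polygon property} if any two vertices
that see each other across a face are joined along that face by a path at most
$\kappa$ times as long as their distance. Every triangulation has the second
property with $\kappa=1$.

Das and Joseph~\cite{DJ} proved that the two properties together imply a
bounded stretch factor. They used this to show that two classical structures
are spanners. One is the \emph{greedy triangulation}, which inserts segments
from shortest to longest whenever they cause no crossing. The other is the
\emph{minimum weight triangulation}, which minimizes the total edge length.
Bose, Lee, and Smid~\cite{BLS} improved the bound slightly and extended it to
constrained graphs. Both bounds grow like $\kappa/\alpha^4$, and they are in
the thousands for the two triangulations (see Table~\ref{ta:related}).

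\begin{table}[!b]
\caption{Upper bounds on the stretch factor. Bold entries hold for
$\alpha\le\pi/4$ and are tight up to an absolute constant factor.}
\centering
\smallskip
\begin{tabular}{llr}
{\bf Paper} & {\bf Graph} & {\bf Upper Bound}\\ \hline
\cite{DJ} & $\alpha$-diamond, $\kappa$-good & $8\kappa\pi^2/(\alpha^2\sin^2(\alpha/4))$\\
\cite{BLS} & $\alpha$-diamond, $\kappa$-good & $8\kappa(\pi-\alpha)^2/(\alpha^2\sin^2(\alpha/4))$\\
{\bf [This paper]} & $\alpha$-diamond, $\kappa$-good & $\bm{37\kappa/\sin\alpha}$\\
{\bf [This paper]} & $\alpha$-diamond triangulation & $\bm{15/\sin\alpha}$\\ \hline\hline
\cite{BLS} & greedy & $\approx 11739.1$\\
{\bf [This paper]} & greedy & $30$\\ \hline
\cite{BCMMST} & greedy, convex position & $17.814$\\
{\bf [This paper]} & greedy, convex position & $11.2$\\ \hline\hline
\cite{BLS,DMS} & minimum weight & $\approx 3591$\\
{\bf [This paper]} & minimum weight & $23.8$\\ \hline
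\end{tabular}
\label{ta:related}
\end{table}

The known examples are far from these numbers. The best lower bound for the
greedy triangulation is $2.0268$, due to Dumitrescu and Ghosh~\cite{DG}. Bose
et al.~\cite{BCMMST} recently drew attention to the gap and proved an upper
bound of $17.814$ for points in convex position. For general point sets the
bound stayed at $11739.1$.

Delaunay triangulations are much better understood. Xia~\cite{Xia} and then Mo,
Cheng, and Ding~\cite{MCD} used potential functions on chains of disks to
obtain the bounds $1.998$ and $1.5949$. Dennis, Perkovi\'c, and
T\"urko\u{g}lu~\cite{DPT} obtained the tight bound $2$ for Hexagon-Delaunay
triangulations, and their method is our starting point. They push an empty
hexagon continuously through the triangles met by a segment $st$. They follow a
potential built from the distances to the current upper and lower vertex,
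compute its growth rates, and amortize the periods of fast growth.

The diamond property provides no shape that can be pushed from one edge to the
next. The empty region may change sides arbitrarily often, and the graph
distance may grow by a large amount across a triangle that covers almost none
of $st$. We therefore sweep the crossed edge itself, and we weight its two
endpoints according to where it meets $st$. With suitable weights, all fast
growth is paid for by the change in one geometric quantity, which we call the
height of the edge. Empty regions make the height Lipschitz in one direction at
each edge, and this is enough to amortize its total variation.

Section~\ref{sec:main} states three lemmas and derives the main theorems from
them. The lemmas are proved in Sections~\ref{sec:technical}, \ref{sec:cap},
and~\ref{sec:amortization}. Section~\ref{sec:extensions} treats constrained
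graphs and points in convex position, and Section~\ref{sec:conclusion}
discusses what remains open.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $P$ is a finite set of points in the plane, no three of them
collinear. We write $|pq|$ for Euclidean distance, and $d_G(p,q)$ for the
length of a shortest path in a plane straight-line graph $G$ on $P$. A
triangulation of $P$ covers its convex hull. Two segments \emph{cross} if they
meet transversally at a point interior to both.

Fix a segment $uv$ and a side of its line. For $0<\alpha<\pi/2$, the
\emph{$\alpha$-triangle} of $uv$ is the set of points $z$ strictly on that side
with $\angle zuv<\alpha$ and $\angle zvu<\alpha$. For $0<\alpha\le\pi/2$, the
\emph{$\alpha$-cap} is the set of points $z$ strictly on that side with
$\angle uzv>\pi-\alpha$. It is the part that $uv$ cuts off an open disk of
radius $|uv|/(2\sin\alpha)$, and its diameter is $|uv|$. The $\alpha$-cap is
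contained in the $\alpha$-triangle, and the $\frac{\pi}{2}$-cap is a half-disk.
A region is \emph{empty} if it contains no point of $P$.

The $\alpha$-diamond property says that every edge has an empty
$\alpha$-triangle. It implies the same property for all smaller angles, so we
state our bounds for $\alpha\le\pi/4$. The $\kappa$-good polygon property,
where $\kappa\ge1$, applies to all faces including the outer one. Our upper
bounds use it only in the following form: $d_G(p,q)\le\kappa|pq|$ whenever $pq$
crosses no edge of $G$.

Two elementary examples show what one can hope to prove.

\begin{lemma}
\label{le:lower}
Let $0<\alpha\le\pi/4$ and $\kappa\ge1$. There are $\alpha$-diamond
triangulations with stretch factor arbitrarily close to $\cot(\alpha/2)$. There
are plane graphs with the $\alpha$-diamond and $\kappa$-good polygon properties
and stretch factor at least $\kappa/(2\sin\alpha)$.
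\end{lemma}

\begin{proof}
Let $u=(0,1)$, $l=(0,-1)$, $t=(\tan\alpha,0)$, and $s=(-\varepsilon,0)$. Take
the four hull edges and the edge $ul$. The right $\alpha$-triangle of $ul$ is
empty, as is the outer $\alpha$-triangle of each hull edge. As
$\varepsilon\to0$, the ratio for the pair $s,t$ tends to
$(1+\cos\alpha)/\sin\alpha=\cot(\alpha/2)$. This also proves the second claim
when $\kappa\le2\sqrt2$.

For larger $\kappa$, let $D=\kappa/(2\sqrt2)$, $a=(-D,D)$, and $a'=(-D,-D)$.
Replace the edge $su$ by the path $s,a,u$, and the edge $sl$ by the path
$s,a',l$. The edges $au$, $ut$, $tl$, and $la'$ lie on the convex hull. The
half-disk of $sa$ facing $a'$ is empty and contains the $\alpha$-triangle on
that side, and the edge $sa'$ is symmetric. So the diamond property holds. The
only non-adjacent pairs that see each other are $\{s,u\}$, $\{s,l\}$, and
$\{a,a'\}$. Their detours along a face are less than $\kappa$, $\kappa$, and
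$\sqrt2$, respectively. Finally, $d_G(s,t)\ge|sa|+|at|>\kappa$ for small
$\varepsilon$, while $|st|\to\tan\alpha$. The claim follows because
$\cos\alpha>1/2$.
\end{proof}

\section{Main result}
\label{sec:main}

We first state a technical lemma about a single triangle. We then state two
lemmas that control a whole sequence of triangles, and combine the three.

\subsection{Technical lemma}
\label{sub:technical}

Let $T$ be any triangulation of $P$, and let $s,t\in P$ be non-adjacent in $T$.
We place $st$ horizontally with $s$ on the left. Let $T_1,\dots,T_n$ be the
triangles whose interiors meet $st$, from left to right. For $0<i<n$, the
triangles $T_i$ and $T_{i+1}$ share an edge $e_i=u_il_i$, with $u_i$ above $st$
and $l_i$ below. We also set $e_0=sl_1$ and $e_n=tl_{n-1}$, and we call
$e_0,\dots,e_n$ the \emph{cross-edges}. Let $X_i$ be the point where $e_i$
meets $st$, and let $x_i=|sX_i|$. Thus $X_0=s$ and $X_n=t$.

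The edges $e_{i-1}$ and $e_i$ are two sides of $T_i$. We call their common
endpoint the \emph{pivot} of $T_i$. The other endpoint of $e_{i-1}$ is the
\emph{old} vertex of $T_i$, and the other endpoint of $e_i$ is the \emph{new}
vertex.

Our potential uses the weight function
\[
w(p)=\begin{cases}2p^2 & \text{if } 0\le p\le 1/2,\\
1-2(1-p)^2 & \text{if } 1/2\le p\le1.\end{cases}
\]

\begin{definition}
Let $e=vz$ be a segment and let $f$ be a real function defined at its
endpoints. For $X\in e$, let $p=|vX|/|vz|$. The \emph{potential} and the
\emph{height} of $e$ at $X$ are
\[
F(e,X)=(1-w(p))f(v)+w(p)f(z),\qquad
H(e,X)=p(1-p)|vz|=\frac{|vX|\,|Xz|}{|vX|+|Xz|}.
\]
\end{definition}

Since $w(p)+w(1-p)=1$, neither quantity depends on which endpoint is called
$v$. We take $f=d_T(s,\cdot)$ and write $F_i=F(e_i,X_i)$ and $H_i=H(e_i,X_i)$.
Then
\begin{equation}
\label{eq:ends}
F_0=0,\qquad F_n=d_T(s,t),\qquad H_0=H_n=0,
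\end{equation}
and $f$ is $1$-Lipschitz on the three vertices of each $T_i$. The next lemma,
proved in Section~\ref{sec:technical}, bounds the growth of the potential
across one triangle.

\begin{lemma}[The Technical Lemma]
\label{le:technical}
Let $vzz'$ be a triangle with sides $e=vz$ and $e'=vz'$, where
$|vz'|\le|vz|$, and let $\beta$ be its angle at $z'$. Let $f$ be $1$-Lipschitz
on $\{v,z,z'\}$, let $X\in e$ and $X'\in e'$, and let $0<\alpha\le\pi/4$.
\begin{enumerate}
\item[(a)] If $\beta>\pi-\alpha$, then
$|F(e,X)-F(e',X')|\le 6\bigl(H(e,X)-H(e',X')\bigr)+8|XX'|$.
\item[(b)] If $\beta\le\pi-\alpha$, then
$|F(e,X)-F(e',X')|\le 3|XX'|/\sin\alpha$.
\end{enumerate}
\end{lemma}

Apply the lemma to each $T_i$ with $\alpha=\pi/4$ and with $v$ the pivot. Since
$3\sqrt2<8$, summing gives a bound that holds in every triangulation:
\begin{equation}
\label{eq:general}
d_T(s,t)\le 8|st|+6\sum_{i=1}^n|H_i-H_{i-1}|.
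\end{equation}
A triangulation can therefore have a large detour only if the height has a
large total variation.

\subsection{The Cap Lemma}

An empty cap keeps the height from dropping quickly on its side of the edge.
For graphs that are not triangulations, we also need a version in which points
may be hidden. If $S$ is a set of edges, two points are \emph{$S$-visible} when
the segment between them crosses no edge of $S$.

\begin{lemma}[The Cap Lemma]
\label{le:cap}
Let $i\ne j$ and $0<\alpha\le\pi/2$. Let $C$ be the $\alpha$-cap of $e_i$ on
the side of $X_j$. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $C$ contains neither endpoint of $e_j$.
\item[(b)] There is a set $S$ of edges of $T$, containing no cross-edge
strictly between $e_i$ and $e_j$, such that no point of $P\cap C$ is
$S$-visible from $X_i$.
\end{enumerate}
Then $H_j\ge H_i-|x_j-x_i|/\sin\alpha$.
\end{lemma}

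The proof is in Section~\ref{sec:cap}.

\subsection{The Amortization Lemma}

The last lemma involves no geometry. Let $x_0<\dots<x_n$ and $H_0,\dots,H_n$ be
arbitrary real numbers, and let $K>0$. \emph{Step $i$} goes from index $i-1$ to
index $i$. Its \emph{width} is $\Delta x_i=x_i-x_{i-1}$, and we write
$\Delta H_i=H_i-H_{i-1}$.

\begin{definition}
Index $i$ is \emph{right-safe} if $H_j\ge H_i-K|x_j-x_i|$ for all $j>i$. It is
\emph{left-safe} if the same inequality holds for all $j<i$.
\end{definition}

\begin{lemma}[The Amortization Lemma]
\label{le:amortization}
Let $W=x_n-x_0$ and $E=H_0+H_n-2\min_iH_i$.
\begin{enumerate}
\item[(a)] Suppose that each step $i$ has a sign $\sigma_i\in\{+1,0,-1\}$ such
that $i$ is right-safe if $\sigma_i=+1$, $i-1$ is left-safe if $\sigma_i=-1$,
and $|\Delta H_i|\le K\Delta x_i$ if $\sigma_i=0$. Let $W_0$ be the total width
of the steps of sign $0$. Then
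\[\sum_{i=1}^n\sigma_i\Delta H_i\le K(W+W_0)+E.\]
\item[(b)] Suppose that every index is right-safe, left-safe, or a local
minimum of the sequence (ties allowed). Then
\[\sum_{i=1}^n|\Delta H_i|\le 3KW+E.\]
\end{enumerate}
\end{lemma}

A steep rise may take place over an arbitrarily short distance, so it cannot be
charged where it occurs. The proof, in Section~\ref{sec:amortization}, bounds
each rise using the empty space behind the next fall. It bounds that fall using
the empty space ahead of the rise.

\subsection{The main theorems}

\begin{theorem}
\label{th:triangulation}
For $0<\alpha\le\pi/4$, every triangulation with the $\alpha$-diamond property
has stretch factor at most $15/\sin\alpha$.
\end{theorem}

\begin{proof}
Let $s,t$ be non-adjacent. We use the notation of
Subsection~\ref{sub:technical}, with $K=1/\sin\alpha$ and $W=|st|$. We give
step $i$ a sign according to the angles of $T_i$.

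Suppose that the angle at the old vertex exceeds $\pi-\alpha$. We set
$\sigma_i=+1$. The old vertex lies in the left $\alpha$-cap of $e_i$, so the
right $\alpha$-cap of $e_i$ is empty. By (Cap) Lemma~\ref{le:cap}(a), index $i$
is right-safe.

Suppose that the angle at the new vertex exceeds $\pi-\alpha$. We set
$\sigma_i=-1$. By the symmetric argument, index $i-1$ is left-safe.

Otherwise we set $\sigma_i=0$. In this case neither of $e_{i-1}$ and $e_i$ has
an endpoint in an $\alpha$-cap of the other. Applying
Lemma~\ref{le:cap}(a) in both directions gives
$|\Delta H_i|\le K\Delta x_i$.

By (Technical) Lemma~\ref{le:technical},
\[
F_i-F_{i-1}\le
\begin{cases}
6\sigma_i\Delta H_i+8\Delta x_i & \text{if }\sigma_i\ne0,\\
3K\Delta x_i & \text{if }\sigma_i=0.
\end{cases}
\]
We sum over $i$ and apply (Amortization) Lemma~\ref{le:amortization}(a), in
which $E=0$ by~\eqref{eq:ends}. Since $8\le9K$, we get
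\[
d_T(s,t)\le 6K(W+W_0)+8(W-W_0)+3KW_0\le 15KW. \qedhere
\]
\end{proof}

The greedy triangulation has the $\frac{\pi}{6}$-diamond property~\cite{BLS}.
The minimum weight triangulation has the $\frac{\pi}{4.6}$-diamond
property~\cite{DMS}. Substituting these angles gives the following.

\begin{corollary}
\label{co:classical}
The greedy triangulation has stretch factor at most $30$. The minimum weight
triangulation has stretch factor less than $23.8$.
\end{corollary}

We now allow larger faces. The edges that we add to triangulate a face need not
have the diamond property. We therefore amortize twice, first within each face
and then across the faces.

\begin{theorem}
\label{th:plane}
For $0<\alpha\le\pi/4$, every plane graph $G$ with the $\alpha$-diamond and
$\kappa$-good polygon properties has stretch factor at most
\[
\kappa\Bigl(26+\frac{18}{\sin\alpha}\Bigr)\le\frac{37\kappa}{\sin\alpha}.
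\]
By Lemma~\ref{le:lower}, the worst case stretch factor of these graphs is
$\Theta(\kappa/\alpha)$.
\end{theorem}

\begin{proof}
Let $S$ be the edge set of $G$, and let $T$ be a constrained Delaunay
triangulation of $G$~\cite{LL,Chew}. This is a triangulation of $P$ that
contains $S$ and has the following property. Every edge not in $S$ is a chord
of an open disk that contains no point of $P$ that is $S$-visible from an
interior point of the edge. No edge of $T$ crosses an edge of $G$, so
$d_G\le\kappa\,d_T$. It remains to bound $d_T(s,t)$ when $s$ and $t$ are
non-adjacent in $T$.

Call index $i$ \emph{solid} if $e_i\in S$ or $i\in\{0,n\}$. Let $i<j$ be
consecutive solid indices, and consider the sequence $H_i,\dots,H_j$ on its
own. For $i<k<j$, the disk of $e_k$ contains one of the two half-disks of
$e_k$. By Lemma~\ref{le:cap}(b) with angle $\pi/2$, index $k$ is left-safe or
right-safe in this sequence with $K=1$. The first index is trivially left-safe,
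and the last is trivially right-safe. Let $m\in[i,j]$ minimize $H_m$.
Lemma~\ref{le:amortization}(b) gives
\begin{equation}
\label{eq:face}
\sum_{k=i+1}^{j}|\Delta H_k|\le 3(x_j-x_i)+(H_i-H_m)+(H_j-H_m).
\end{equation}

Now consider the subsequence formed by the solid indices and the chosen
minimizers $m$. Its total variation is the sum of the last two terms
of~\eqref{eq:face} over all consecutive solid pairs. By the diamond property
and Lemma~\ref{le:cap}(a), each solid index is left-safe or right-safe with
$K=1/\sin\alpha$. Every other index of the subsequence is a local minimum of
it. By Lemma~\ref{le:amortization}(b), now with $E=0$, the total variation of
the subsequence is at most $3|st|/\sin\alpha$. Summing~\eqref{eq:face} therefore
yields
\[
\sum_{k=1}^n|\Delta H_k|\le\Bigl(3+\frac{3}{\sin\alpha}\Bigr)|st|,
\]
and the theorem follows from~\eqref{eq:general}.
\end{proof}

\section{Proof of (Technical) Lemma~\ref{le:technical}}
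\label{sec:technical}

The weight function is continuously differentiable, with
$w'(p)=2-2|1-2p|\in[0,2]$. We use four further properties:
\begin{align}
w(p)&\le1.2\,p, \label{eq:w1}\\
w(p)+p\,w'(p)&\le6p^2, \label{eq:w2}\\
w'(p)+6|1-2p|&\le6, \label{eq:w3}\\
w(p)/p+w'(p')&\le3\qquad\text{for }0<p\le p'\le1. \label{eq:w4}
\end{align}
Inequality~\eqref{eq:w3} follows from the formula for $w'$. The other three are
immediate for $p\le1/2$. For $p\ge1/2$ we have $w(p)=-1+4p-2p^2$, and so
\[
\frac{w(p)}{p}=4-2p-\frac1p\le4-2\sqrt2<1.2,\qquad
6p^2-w(p)-p\,w'(p)=(2p-1)(6p-1)\ge0 .
\]
In this range $w'(p')\le4-4p$, so $3-w(p)/p-w'(p')\ge(2p-1)(3p-1)/p\ge0$.

Let $\varphi$ be the angle of the triangle at $v$, and let $\delta=|XX'|$. In
both parts we move from $(e',X')$ to $(e,X)$ by a few simple motions, shown in
Fig.~\ref{fig:sweep}.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.15,pt/.style={circle,fill,inner sep=1.2pt}]
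\draw (0,0)--(5,0)--(2.9,0.75)--cycle;
\draw[dashed] (2.9,0.75)--(2.995,0);
\draw[very thick] (1.74,0.45)--(1.797,0)--(3.9,0);
\node[pt,label=below:{$v$}] at (0,0) {};
\node[pt,label=below:{$z$}] at (5,0) {};
\node[pt,label=above:{$z'$}] at (2.9,0.75) {};
\node[pt,label=below:{$z^*$}] at (2.995,0) {};
\node[pt,label=above:{$X'$}] at (1.74,0.45) {};
\node[pt,label=below:{$Y$}] at (1.797,0) {};
\node[pt,label=below:{$X$}] at (3.9,0) {};
\node at (2.5,-0.85) {(a)};
\begin{scope}[xshift=6.5cm]
\draw (0,0)--(4,0)--(3,1.6)--cycle;
\draw[very thick] (2,0)--(1.5,0.8)--(2.4,1.28);
\node[pt,label=below:{$v$}] at (0,0) {};
\node[pt,label=below:{$z$}] at (4,0) {};
\node[pt,label=above:{$z'$}] at (3,1.6) {};
\node[pt,label=below:{$X$}] at (2,0) {};
\node[pt,label=above:{$Y$}] at (1.5,0.8) {};
\node[pt,label=above:{$X'$}] at (2.4,1.28) {};
\node at (2,-0.85) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) The short side is rotated onto the long side and extended, and the
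marked point then slides to $X$. (b) The marked point moves parallel to $zz'$
and along the short side.}
\label{fig:sweep}
\end{figure}

\begin{proof}[Proof of part (a)]
We extend $f$ to a $1$-Lipschitz function on the plane by McShane's formula
$f(y)=\min_{o\in\{v,z,z'\}}(f(o)+|oy|)$. Let $b=|vX'|$. Let $z^*$ and $Y$ be
the points of $e$ with $|vz^*|=|vz'|$ and $|vY|=b$.

\emph{Rotation.} Passing from $(vz',X')$ to $(vz^*,Y)$ preserves both the
fraction $p=b/|vz'|$ and the height. By~\eqref{eq:w1}, the potential changes by
at most $w(p)|z'z^*|\le1.2\,|X'Y|$. We have $|X'Y|=2b\sin(\varphi/2)$ and
$\delta\ge b\sin\varphi$. Also $\varphi<\pi/4$, because $\beta>3\pi/4$. The
change is therefore at most $1.2\,\delta/\cos(\pi/8)\le2\delta$.

\emph{Extension.} Let $z_r$ be the point of $e$ at distance $r$ from $v$, where
$r$ grows from $|vz'|$ to $|vz|$. With $p=b/r$,
\[
F(vz_r,Y)=f(v)+w(p)\bigl(f(z_r)-f(v)\bigr),\qquad H(vz_r,Y)=b-b^2/r .
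\]
Both are Lipschitz functions of $r$. We have $|f(z_r)-f(v)|\le r$ and
$dp/dr=-p/r$. By~\eqref{eq:w2}, the growth rates satisfy
\[
\Bigl|\frac{dF}{dr}\Bigr|\le w(p)+p\,w'(p)\le6p^2=6\,\frac{dH}{dr}
\]
for almost every $r$. The potential thus changes by at most
$6(H(e,Y)-H(e',X'))$.

\emph{Slide.} Finally, the marked point moves along $e$ from $Y$ to $X$. The
distance it travels is $\bigl||vX|-|vX'|\bigr|\le\delta$. Per unit of distance,
the potential changes by at most $w'(p)$ and the height by at most $|1-2p|$.
By~\eqref{eq:w3}, the potential changes by at most
$6(H(e,X)-H(e,Y))+6\delta$.

Adding the three bounds proves part (a).
\end{proof}

\begin{proof}[Proof of part (b)]
Note that $3/\sin\alpha>4$. Suppose first that $\beta\le\pi/3$. The angle at
$z$ is at most $\beta$, so $\varphi\ge\pi/3$. Hence
$|vX|+|vX'|\le\delta/\sin(\varphi/2)\le2\delta$. By~\eqref{eq:w1}, the two
potentials differ from $f(v)$ by at most $1.2\,|vX|$ and $1.2\,|vX'|$. They
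therefore differ from each other by at most $2.4\,\delta$.

Now let $\beta>\pi/3$. Put $p=|vX|/|vz|$ and $p'=|vX'|/|vz'|$. Let $Y$ be the
point of $e'$ with $|vY|=p|vz'|$, so that $X-Y=p(z-z')$. Then
\[
|F(e,X)-F(e',Y)|=w(p)\,|f(z)-f(z')|\le A\,|XY|,\qquad
|F(e',Y)-F(e',X')|\le B\,|YX'| .
\]
Here $A=w(p)/p\le1.2$, with $A=0$ if $p=0$, and $B\le2$ is the maximum of $w'$
between $p$ and $p'$. The segments $XY$ and $YX'$ are parallel to the two sides
that meet at $z'$. By the law of sines, each has length at most
$\delta/\sin\beta$. We bound $A|XY|+B|YX'|$ in three cases.

\emph{Case 1: $\beta\le\pi/2$.} The sum is at most
$3.2\,\delta/\sin(\pi/3)\le4\delta$.

\emph{Case 2: $\beta>\pi/2$ and $p'<p$.} Then $\angle XYX'=\beta$ is obtuse.
Both segments have length at most $\delta$, so the sum is at most
$3.2\,\delta$.

\emph{Case 3: $\beta>\pi/2$ and $p'\ge p$.} Then $A+B\le3$ by~\eqref{eq:w4},
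and $\sin\beta\ge\sin\alpha$. The sum is at most $3\delta/\sin\alpha$.
\end{proof}

\section{Proof of (Cap) Lemma~\ref{le:cap}}
\label{sec:cap}

We compare both heights with the power of a point with respect to the circle of
the cap.

\begin{proof}
Let $L=|e_i|$. Let $D$ be the closed disk from which $C$ is cut, with center
$o$ and radius $R=L/(2\sin\alpha)$. Define
\[
h(Z)=\frac{R^2-|oZ|^2}{L}.
\]
The gradient of $h$ has norm at most $2R/L$ on $D$, so $h$ is
$(1/\sin\alpha)$-Lipschitz there. By the intersecting chords theorem,
$h(X_i)=H_i$.

Suppose that $X_j\notin C$. Then the segment $X_iX_j$ contains a point $Z$ of
the boundary of $D$, and $h(Z)=0$. Hence $H_i\le|x_j-x_i|/\sin\alpha$. The
claim follows since $H_j\ge0$. From now on we assume that $X_j\in C$.

Under hypothesis (a), the edge $e_j$ reaches the boundary of $C$ in both
directions from $X_j$. It does so on the closed circular arc, because $e_j$
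does not meet the relative interior of $e_i$. So $e_j$ contains a chord of $D$,
which $X_j$ divides into parts of lengths $a$ and $b$. We have $ab=L\,h(X_j)$.
We also have $a+b\le L$, since $C$ has diameter $L$. The function $ab/(a+b)$
increases in both variables, and therefore
\[
H_j\ge\frac{ab}{a+b}\ge h(X_j)\ge H_i-\frac{|x_j-x_i|}{\sin\alpha}.
\]

It remains to show that (b) implies (a) when $X_j\in C$. The point $X_j$ is
$S$-visible from $X_i$, so $X_j\notin P$ by (b). Suppose that an endpoint $z$
of $e_j$ lies in $C$. The triangle $X_iX_jz$ then lies in $C\cup\{X_i\}$. No
edge of $S$ crosses its side $X_iX_j$, by the choice of $S$. No edge of $S$
crosses its side $X_jz$, by planarity. Rotate a ray about $X_i$ from $X_j$
toward $z$ until it first meets a point of $P$ in the closed triangle. Let $y$
be the nearest such point. An edge of $S$ crossing $X_iy$ would enter the swept
part of the triangle, where it can neither end nor leave. So $y\in P\cap C$ is
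$S$-visible from $X_i$, contrary to (b).
\end{proof}

\section{Proof of (Amortization) Lemma~\ref{le:amortization}}
\label{sec:amortization}

\begin{proof}[Proof of part (a)]
List the steps of nonzero sign in order, and split the list into maximal
\emph{runs} of equal sign. Positive and negative runs alternate. A run
\emph{spans} $[a,b]$ if its first step starts at index $a$ and its last step
ends at index $b$.

Suppose that a positive run spans $[a,b]$. Every other step in this range has
sign $0$. The run therefore contributes at most $H_b-H_a$ to the sum, plus $K$
times the width of the steps of sign $0$ in $[a,b]$. Likewise, a negative run
spanning $[c,d]$ contributes at most $H_c-H_d$, plus $K$ times the width of the
steps of sign $0$ in $[c,d]$.

Pair each positive run with the negative run that follows it, if there is one.
Let the two runs span $[a,b]$ and $[c,d]$, so that $b\le c$. Index $b$ is
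right-safe and index $c$ is left-safe. Hence
\begin{align*}
(H_b-H_a)+(H_c-H_d)&=(H_b-H_d)+(H_c-H_a)\\
&\le K(x_d-x_b)+K(x_c-x_a)\\
&=K(x_d-x_a)+K(x_c-x_b).
\end{align*}
All steps in $[b,c]$ have sign $0$. So the pair contributes at most
$K(x_d-x_a)$, plus $K$ times the width of the steps of sign $0$ in $[a,d]$. We
charge the pair to the range $[a,d]$.

At most two runs are unpaired. The first run may be negative, spanning $[c,d]$.
Since $c$ is left-safe,
\[H_c-H_d\le K(x_c-x_0)+H_0-\min_iH_i ,\]
and we charge this run to $[0,d]$. The last run may be positive, spanning
$[a,b]$. Since $b$ is right-safe,
\[H_b-H_a\le K(x_n-x_b)+H_n-\min_iH_i ,\]
and we charge this run to $[a,n]$.

No step belongs to two charged ranges. Each step is charged at most $K$ times
its width, or $2K$ times its width if its sign is $0$. The remaining terms add
up to at most $E$.
\end{proof}

\begin{proof}[Proof of part (b)]
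Let $\sigma_i$ be the sign of $\Delta H_i$ if $|\Delta H_i|>K\Delta x_i$, and
let $\sigma_i=0$ otherwise. If $\sigma_i=+1$, then $i$ is neither left-safe nor
a local minimum, so it is right-safe. If $\sigma_i=-1$, then $i-1$ is left-safe
for the symmetric reason. Part (a) applies, and
\[
\sum_i|\Delta H_i|\le\sum_i\sigma_i\Delta H_i+KW_0\le K(W+2W_0)+E\le3KW+E .
\qedhere
\]
\end{proof}

\section{Constraints and convex position}
\label{sec:extensions}

\subsection{Constrained graphs}

In the setting of Bose, Lee, and Smid~\cite{BLS}, a set $S_0$ of edges of $G$
acts as obstacles. The \emph{visible $\alpha$-diamond property} asks only that
each edge have an $\alpha$-triangle containing no point of $P$ that is
$S_0$-visible from both endpoints of the edge. Our bounds carry over with the
same constants.

\begin{proposition}
\label{pr:constrained}
If the diamond property is replaced by the visible diamond property, the bounds
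of Theorems~\ref{th:triangulation} and~\ref{th:plane} hold for every
$S_0$-visible pair $s,t$.
\end{proposition}

\begin{proof}
Let $0<i<n$. We first show that if an $\alpha$-triangle of $e_i$ contains a
point of $P$ that is $S_0$-visible from $X_i$, then it contains one that is
$S_0$-visible from both $u_i$ and $l_i$. Among the points of the first kind,
let $y$ be closest to the line of $e_i$. Suppose that an edge of $S_0$ crosses
$u_iy$. It crosses neither $u_iX_i$ nor $X_iy$, so it has an endpoint inside
the triangle $u_iX_iy$. Let $y'$ be a point of $P$ in this closed triangle that
is farthest from the line $u_iy$. An edge of $S_0$ crossing $X_iy'$ would have
an endpoint in the triangle that is still farther from that line. So $y'$ is
$S_0$-visible from $X_i$, contrary to the choice of $y$. The same argument
applies to $l_i$.

Since $s$ and $t$ are $S_0$-visible, none of $e_1,\dots,e_{n-1}$ is in $S_0$.
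By Lemma~\ref{le:cap}(b) with $S=S_0$, each of these cross-edges that belongs
to $G$ is safe on the side provided by the visible diamond property. This is
all that the proof of Theorem~\ref{th:plane} needs. In the proof of
Theorem~\ref{th:triangulation}, a vertex with angle greater than $\pi-\alpha$
is adjacent to both endpoints of the opposite cross-edge. It is therefore
visible from both, and the safe side is again the other one.
\end{proof}

\subsection{Points in convex position}

Corollary~\ref{co:classical} does not improve the bound $17.814$
of~\cite{BCMMST} for points in convex position, but a short separate argument
does. From~\cite{BCMMST} we take the reduction to a narrow wedge and the idea
of joining two boundary paths by a single edge. We find that edge directly from
the diamond property.

\begin{proposition}
\label{pr:convex}
If $P$ is in convex position, every triangulation of $P$ with the
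$\frac{\pi}{6}$-diamond property has stretch factor at most $11.2$. This
includes the greedy and minimum weight triangulations.
\end{proposition}

\begin{proof}
Let $s,t$ be non-adjacent with $|st|=1$, and let $o$ be the midpoint of $st$.
The union of $T_1,\dots,T_n$ is a convex polygon $\Pi$, bounded by an upper and
a lower path from $s$ to $t$. Take supporting lines of $\Pi$ at $s$ and $t$.
They bound a wedge containing $\Pi$, whose angle we call $\theta$. A strip
counts as a wedge with $\theta=0$. If $\theta>0$, one of the two paths lies in
the triangle formed by $s$, $t$, and the apex of the wedge. By convexity, its
length is at most $1/\sin(\theta/2)$. We may therefore assume that
$\sin(\theta/2)<1/11.2$, and so $\tan(\theta/2)<0.09$.

Let $y$ be the coordinate along the axis of the wedge, with $y(o)=0$, and let
$R=1+\sqrt3/2$. Call a vertex of $\Pi$ \emph{far} if $|y|>R$. The width of the
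wedge at $y=0$ equals the component of $st$ orthogonal to the axis, so it is at
most $1$. The vertices that are not far thus lie in a rectangle with sides $2R$
and $1+2R\tan(\theta/2)$. The perimeter of this rectangle is less than $10.2$.

Let $0<i<n$. One of $s$ and $t$ lies on the same side of $e_i$ as an empty
$\frac{\pi}{6}$-triangle of $e_i$, and it lies outside that triangle. So some
endpoint $z$ of $e_i$ satisfies $\angle szt\ge\pi/6$, which implies
$|oz|\le R$. Hence $e_i$ does not have two far endpoints.

If one of the two boundary paths has no far vertex, its length is less than
$10.2$ by convexity. Suppose that both have far vertices. The vertices with
$y>R$ are consecutive on $\Pi$, and so are those with $y<-R$. Neither group
contains $s$ or $t$, so each path contains exactly one group. It follows that
$\{i:u_i\text{ is far}\}$ and $\{i:l_i\text{ is far}\}$ are disjoint intervals
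of $\{1,\dots,n-1\}$. By symmetry, assume that the former comes first, and let
$i$ be the index just after it. Then $u_i\ne u_{i-1}$, so $l_i=l_{i-1}$.

Follow the lower path from $s$ to $l_i$, then the edge $l_iu_i$, and then the
upper path from $u_i$ to $t$. This route has no far vertex. Its two boundary
portions, together with $l_it$ and $u_is$, bound a convex polygon inside the
rectangle. Their total length is therefore less than $10.2-|l_it|-|u_is|$.
Since $|l_iu_i|\le|l_it|+1+|su_i|$, the route has length less than $11.2$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Our proof has two independent parts. The sweep gives
inequality~\eqref{eq:general}, which bounds the distance in any triangulation
by $|st|$ and the total variation of the height. The amortization bounds that
variation using only one empty cap per edge. Together with
Lemma~\ref{le:lower}, they determine the dependence of the worst case stretch
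factor on both $\alpha$ and $\kappa$.

We have not determined the exact constants. For $\alpha$-diamond
triangulations with $\alpha\le\pi/4$, the worst case lies between
$\cot(\alpha/2)$ and $15/\sin\alpha$. For the greedy triangulation it lies
between $2.0268$ and $30$. One source of loss is that our potential fixes the
weights of the upper and lower vertex from the geometry alone, whereas a
shortest path changes sides only when that helps. Another is that the diamond
property is all we use about the greedy and minimum weight triangulations. Any
sharper bound on their total variation of the height can be substituted
directly into~\eqref{eq:general}.

\end{document}
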